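\documentclass[a4paper]{article}
\usepackage[top=25truemm,bottom=25truemm,left=20truemm,right=20truemm]{geometry}
\usepackage{amsmath,amsthm,amssymb,indentfirst}
\usepackage{hyperref}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Cusp}{Cusp}
\newcommand{\Mb}{\overline{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{\bfseries Loop Operations beyond\\ the Goldman Bracket and the Turaev Cobracket}
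\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A linear combination of ribbon graphs prescribes a way of smoothing several intersections of loops on an oriented surface at once. We determine when the outcome is homotopy invariant, and identify the space of the resulting loop operations with a cohomology group on the moduli space of stable curves. Cusp forms for $\mathrm{SL}_2(\mathbb Z)$ contribute to its mixed Hodge structure. We deduce that there are new mapping-class-group equivariant loop operations with any positive numbers of inputs and outputs. Composites of the Goldman bracket and the Turaev cobracket form a vanishing proportion of all loop operations, and no finite family of loop operations generates them all.
\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification: 57K20, 17B62, 14H10, 18M85, 11F11.}\\
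\noindent\textbf{Keywords:} loop operations, ribbon graphs, Turaev cobracket, arc complexes, cusp forms.

\section{Introduction}

Let $\Sigma$ be an oriented surface, and let $\mathfrak g(\Sigma)$ be the vector space spanned by the homotopy classes of free loops on $\Sigma$, modulo the contractible ones. The Goldman bracket \cite{goldman} and the Turaev cobracket \cite{turaev} make $\mathfrak g(\Sigma)$ a Lie bialgebra. Both are signed sums over the ways of smoothing \textit{one} intersection point. Their algebraic counterparts on cyclic words belong to a much larger structure, the prop $\mathcal{RG}ra_1$ of ribbon graphs of Merkulov and Willwacher \cite{mw}, in which they are the two connected graphs with one edge.

It is natural to ask whether graphs with more edges give new operations on $\mathfrak g(\Sigma)$. This question motivated Taniguchi's construction of higher divergences \cite{taniguchi}. Remark 3.6 of that paper reports that the attempts by several people to resolve two or more intersections simultaneously had failed to give well-defined operations. The higher operations constructed there depend on a connection and are not mapping-class-group equivariant.\\

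In this paper, we show that new operations exist in abundance. We regard an element of $\mathcal{RG}ra_1(m,n)$ as a function $w$ on ribbon graphs with $n$ vertices and $m$ boundary components. A set $X$ of double points of $n$ generic loops $\gamma=(\gamma_1,\dots,\gamma_n)$ determines a ribbon graph $\Gamma(\gamma,X)$, and we put
\[
 \Phi_w(\gamma)=\sum_X w(\Gamma(\gamma,X))\cdot(\gamma\textrm{ smoothed at all points of }X).
\]
We call $\Phi_w$ a \textit{loop operation} if it induces a map $\mathfrak g(\Sigma)^{\otimes n}\to\mathfrak g(\Sigma)^{\otimes m}$ for every $\Sigma$. A loop operation is natural under orientation-preserving embeddings, and in particular mapping-class-group equivariant. The first step is elementary.

\begin{theorem*}[Theorem \ref{thm:threeterm}]
$\Phi_w$ is a loop operation if and only if $w$ satisfies the three-term relation \eqref{eq:3T}.
\end{theorem*}

The difficulty is to decide whether this linear system has solutions besides the composites of the bracket and the cobracket. Put $N=m+n$, and let $\LL_g(m,n)$ be the space of solutions supported on connected ribbon graphs of genus $g$. These operations resolve $\ell=2g-2+N$ intersections at once; the number $g$ is unrelated to the genus of $\Sigma$.

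\begin{theorem*}[Theorem \ref{thm:moduli}]
There is an explicit complex of sheaves $\mathcal K$ on the moduli space of stable curves such that $\LL_g(m,n)\cong H^{\ell+1}(\Mb_{g,N},\mathcal K)$. This endows $\LL_g(m,n)$ with a mixed Hodge structure.
\end{theorem*}

Let $\LL^{\le r}_g(m,n)$ be the subspace obtained by composing loop operations that resolve at most $r$ intersections each. For $r=1$, it is spanned by the composites of the bracket and the cobracket. Our main result is the following.

\begin{theorem*}[Theorem \ref{thm:main}]
Fix $m,n,r\ge1$. There is $c>0$ such that, for all sufficiently large $g$,
\[
 \dim \LL_g(m,n)/\LL_g^{\le r}(m,n)\ \ge\ c\,(g+N-3)!\,(\log g)^{N},
\]
whereas $\dim\LL_g^{\le1}(m,n)=O\big((g+N-3)!\,(\log g)^{N-2}\big)$.
\end{theorem*}

\noindent Thus the Goldman--Turaev Lie bialgebra accounts for a proportion of $\LL_g(m,n)$ that tends to zero, and the prop of loop operations is not finitely generated. The new operations are detected by classes of Hodge type $(j,0)$ coming from cusp forms of weight $j+1$. Their existence is proved by a dimension count, and we do not exhibit an individual one.\\

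We use several earlier ideas. The definition of $\Phi_w$ is in the spirit of the Gauss diagram formulas of Polyak and Viro \cite{pv}, and the three-term relation is that of the Fomin--Kirillov algebra \cite{fk}. Arcs joining two sets of marked points were studied by Harer \cite{harer}; for the dual graphs and their decomposition along multicurves, see Barazer \cite{barazer}. A different link between $\mathcal{RG}ra_1$ and moduli spaces is Merkulov's gravity properad \cite{merkulov}. Computing one Hodge type by a graph complex follows Chan--Galatius--Payne \cite{cgp}, Payne--Willwacher \cite{pw} and Canning--Larson--Payne--Willwacher \cite{clpw}. In our situation, the dimension of the arc complex forces the relevant graph complex to have cohomology in only two adjacent degrees. Loop operations occupy the lower one, so it is enough to find the sign and size of an Euler characteristic.\\

\noindent\textbf{Organisation of the paper.} Section \ref{sec:ops} characterises loop operations. Section \ref{sec:arcs} interprets them as cycles in an arc complex, and Section \ref{sec:moduli} transfers these to the moduli space and brings in cusp forms. The main theorem is proved in Section \ref{sec:euler}, using estimates given in Appendix \ref{sec:est}.\\

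\noindent\textbf{Conventions.} We work over $\QQ$; the dimension statements then hold over every field of characteristic zero. We assume $m,n\geq1$. Implied constants may depend on $m$ and $n$, and $[t^i]$ denotes the coefficient of $t^i$.

\section{Loop Operations and the Three-term Relation}\label{sec:ops}

It is convenient to draw the vertices of a ribbon graph as circles.

\begin{definition}\
\begin{itemize}
\item A \textit{diagram} consists of $n$ numbered oriented circles (the \textit{vertices}) and finitely many directed chords with distinct endpoints (the \textit{edges}). The endpoints cut the circles into \textit{corners}. Following the circles and crossing every chord that we meet, we obtain closed paths, the \textit{boundary components}. A \textit{ribbon graph} is a diagram with its boundary components numbered $1,\dots,m$. If it is connected and has $\ell$ edges, its genus $g$ is given by $n-\ell+m=2-2g$.
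\item A \textit{weight} is a finitely supported function $w$ on isomorphism classes of ribbon graphs with $n$ vertices and $m$ boundary components, which changes sign when an edge is reversed. The space of weights is identified with $\mathcal{RG}ra_1(m,n)$.
\item Let $\gamma$ be a generic immersion of $n$ circles in $\Sigma$, and $X$ a set of its double points. The diagram $\Gamma(\gamma,X)$ has one chord for each point of $X$, joining its two preimages, and directed so that the tangent vectors at the tail and at the head form a positive basis. Its boundary components correspond to the loops $\gamma_X^i$ obtained by the oriented smoothing at all points of $X$. We put
\[
 \Phi_w(\gamma)=\sum w(\Gamma(\gamma,X))\,\gamma_X^1\otimes\dots\otimes\gamma_X^m\in\mathfrak g(\Sigma)^{\otimes m},
\]
where the sum is over all $X$ that produce $m$ loops, and all numberings of these loops.
\end{itemize}
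\end{definition}

Choose three disjoint intervals in the corners of a diagram, and call them the \textit{strands} $1,2,3$. A word in letters $x_{ab}$ then describes a new diagram: each $x_{ab}$ adds a chord from strand $a$ to strand $b$, and the letters are placed along the strands in the order in which they are written. The word also determines a permutation, the product of the transpositions $(ab)$. Every boundary component passes outside the strands. Hence, words with the same permutation give diagrams whose boundary components are canonically identified, and we always number them compatibly.

\begin{definition}
A weight $w$ satisfies the \textit{three-term relation} if
\begin{equation}\label{eq:3T}
 w(x_{12}x_{23})+w(x_{23}x_{31})+w(x_{31}x_{12})=0
\end{equation}
for every choice of a diagram, three strands and a numbering of the boundary components.
\end{definition}

\begin{lemma}\label{lem:square}
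The three-term relation implies $w(x_{12}x_{21})=0$ and $w(x_{12}x_{13}x_{23})=w(x_{23}x_{13}x_{12})$.
\end{lemma}
\noindent Proof. Given two strands $P$ and $Q$, apply \eqref{eq:3T} with strand $2$ in the first half of $P$, strand $1$ in its second half, and strand $3$ equal to $Q$. In both $x_{12}x_{23}$ and $x_{31}x_{12}$, the interval $P$ carries the head of a chord, an end of a chord joining it to $Q$, and the tail of the first chord, in this order. The chord joining $P$ to $Q$ has opposite directions in the two cases. The numberings agree, since every boundary component passes outside $P\cup Q$. These two terms therefore cancel, and the remaining one is $w(x_{PQ}x_{QP})$.

Now put $a=x_{12}$, $b=x_{23}$ and $c=x_{31}$. The relation, for the two cyclic orders of the strands, and the first assertion show that $w$ vanishes on all multiples of $ab+bc+ca$, $ba+cb+ac$ and $b^2$. Since
\[
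 b(ab+bc+ca)-(ba+cb+ac)b=bca-acb+b^2c-cb^2,
\]
we obtain $w(bca)=w(acb)$, which is the second assertion.\qed

\begin{theorem}\label{thm:threeterm}
$\Phi_w$ is a loop operation if and only if $w$ satisfies the three-term relation. Distinct weights give distinct operations.
\end{theorem}
\noindent Proof. Assume the relation. Homotopic generic immersions differ by isotopies and by the three flat Reidemeister moves, each taking place in a disc. Fix the part of $X$ outside the disc. A term with a closed curve inside the disc is zero. In the other terms, the homotopy classes of the outputs depend only on how the points on the boundary of the disc are connected.
\begin{itemize}
\item In the first move, smoothing the new double point creates a closed curve in the disc.
\item In the second move, the two terms using one new point differ by the direction of an edge, so they cancel. The term using both points vanishes by Lemma \ref{lem:square} if the strands are parallel, and has a closed curve in the disc otherwise.
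\item In the third move, the terms using at most one point are unchanged. If the triangle is cyclically oriented, then on each side of the move the terms using two points form a relation \eqref{eq:3T}, and the term using three has a closed curve in the disc. Otherwise, the move replaces $x_{12}x_{13}x_{23}$ with $x_{23}x_{13}x_{12}$. The terms using three points agree by Lemma \ref{lem:square}. In the notation of its proof, the terms using two points differ by
\begin{equation}\label{eq:R3}
 (ab+bc+ca)-(ba+cb+ac),
\end{equation}
and each bracket contributes zero.
\end{itemize}
Thus $\Phi_w$ is homotopy invariant. A contractible input can be represented by a small circle disjoint from the other loops, which is then an output in every term. Hence $\Phi_w$ is defined on $\mathfrak g(\Sigma)^{\otimes n}$.

For the remaining assertions, collapse the chords of a diagram $\Gamma$ to obtain a directed four-valent graph. A suitable thickening $\Sigma$ of this graph carries a generic immersion whose full diagram is $\Gamma$. Distinct closed directed paths in the graph are non-contractible and pairwise non-homotopic. The tensors in the definition of $\Phi_w$ are therefore linearly independent, and $\Phi_w$ determines $w(\Gamma)$.

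Given a diagram with three strands, do the same, but also collapse the strands to one six-valent vertex. Thicken this vertex to a disc carrying $x_{12}x_{13}x_{23}$, and perform the third move there. Consider the output in which all the other double points are smoothed and the strands are permuted as in $ab$. By \eqref{eq:R3}, its coefficient changes by the left-hand side of \eqref{eq:3T}, which must therefore vanish for a loop operation.\qed

\begin{example}
The relation is empty for graphs with one edge, and we recover the bracket and the cobracket. A non-zero weight supported on the bivalent cycle $L_k$ of \cite{taniguchi} violates the relation if $k\geq2$. Indeed, if $x_{12}x_{23}$ is this cycle, the other two graphs in \eqref{eq:3T} have a univalent vertex.
\end{example}

The loops $\gamma^i_X$ are again generic, and their double points are those of $\gamma$ outside $X$. Hence a composite $\Phi_{w_k}\circ\dots\circ\Phi_{w_1}$ of loop operations is the loop operation $\Phi_w$ with
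\begin{equation}\label{eq:comp}
 w(\Gamma)=\sum w_1(\Gamma_1)\cdots w_k(\Gamma_k).
\end{equation}
The sum is over the decompositions $E_1\sqcup\dots\sqcup E_k$ of the edge set and the numberings of the intermediate circles. The diagram $\Gamma_i$ has the chords $E_i$, drawn on the circles obtained by smoothing $E_1\cup\dots\cup E_{i-1}$. Isolated vertices are allowed, and act as identity maps.

\begin{definition}
$\LL_g(m,n)$ is the space of weights that satisfy the three-term relation and are supported on connected graphs of genus $g$. Its subspace $\LL_g^{\le r}(m,n)$ is spanned by the restrictions to these graphs of the composites \eqref{eq:comp} of loop operations supported on graphs with at most $r$ edges.
\end{definition}

\section{Arc Complexes}\label{sec:arcs}

From now on, $N=m+n$ and $\ell=2g-2+N\geq1$. Let $S$ be a closed oriented surface of genus $g$ with disjoint sets $I$ and $O$ of $n$ and $m$ numbered points, and $\Mod$ its mapping class group fixing these points. A \textit{curve} is an isotopy class of simple closed curves that are non-contractible in $S\setminus(I\cup O)$. This includes the $N$ \textit{peripheral} curves around the marked points. A \textit{multicurve} $\sigma$ is a possibly empty set of disjoint curves, and $\Mod_\sigma$ is its stabiliser. Disjointness is understood up to isotopy, so a curve is disjoint from itself.

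\begin{definition}\
\begin{itemize}
\item $A$ is the simplicial complex whose vertices are the isotopy classes of simple arcs from $I$ to $O$, and whose simplices are the sets of arcs with disjoint interiors.
\item A multicurve $\sigma$ is \textit{blocking} if no component of $S\setminus\sigma$ meets both $I$ and $O$. It is \textit{$r$-small} if every component of $S\setminus(\sigma\cup I\cup O)$ has Euler characteristic at least $-r$.
\item $A^\sigma\subset A$ consists of the simplices $\alpha$ such that some curve is disjoint from both $\alpha$ and $\sigma$.
\item $C^\sigma$ is the simplicial complex of non-empty, non-blocking multicurves disjoint from $\sigma$.
\end{itemize}
\end{definition}

If $\alpha\notin A^\sigma$, then $\alpha\cup\sigma$ fills the surface, so the stabiliser of $\alpha$ in $\Mod_\sigma$ is finite. The equivariant homology $H_*^{\Mod_\sigma}(A,A^\sigma)$ is therefore computed by the coinvariants of the relative chain complex. By summing over the group, we identify these with the invariant relative chains supported on finitely many orbits.

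\begin{proposition}\label{prop:top}
$H_i^{\Mod}(A,A^\emptyset)$ vanishes for $i>2\ell-1$, and is $\LL_g(m,n)$ for $i=2\ell-1$.
\end{proposition}
\noindent Proof. A simplex outside $A^\emptyset$ is a cell decomposition of $S$ with vertex set $I\cup O$, whose faces have an even number of sides, at least four. If there are $e$ arcs and $f$ faces, then $e=\ell+f$ and $2e\geq4f$. Hence $e\le2\ell$, with equality exactly for quadrangulations.

Draw the diagonal joining the two $I$-corners of each quadrilateral. This gives a ribbon graph embedded in $S$, with vertex set $I$ and one point of $O$ in each face. In this way, orbits of quadrangulations correspond to undirected connected ribbon graphs of genus $g$, and arcs correspond to corners. Directing the edges orients the simplex: for each edge, list the corner following its tail and then the corner following its head. The order of the edges is irrelevant, and reversing one edge reverses the orientation. Thus invariant top chains are the same as weights.

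Now delete an arc from a quadrangulation. If its two sides belong to the same quadrilateral, they are adjacent sides, because $S$ is oriented and the corners alternate between $I$ and $O$. Their common endpoint then meets no other arc, and the resulting simplex is disjoint from a peripheral curve. Otherwise, we obtain a decomposition with one hexagon. It lies in exactly three quadrangulations, given by the long diagonals. Taking the $I$-corners of the hexagon as strands, these are the three graphs in \eqref{eq:3T}, and every instance of the relation arises in this way.

It remains to compare the signs. Let $o_a$ be the corner leaving strand $a$, and $d$ the long diagonal. The two edges in the word contribute $(o_1,d,o_2,o_3)$, $(o_2,d,o_3,o_1)$ and $(o_3,d,o_1,o_2)$ to the three orientations. These induce the same orientation on the common face, so the cycle condition is \eqref{eq:3T}.\qed

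\begin{proposition}\label{prop:support}
$\LL_g^{\le r}(m,n)$ is contained in the sum of the images of $H_{2\ell-1}^{\Mod_\sigma}(A,A^\sigma)$, where $\sigma$ runs over the $r$-small multicurves.
\end{proposition}
\noindent Proof. Consider a term of \eqref{eq:comp} for a graph $\Gamma$ embedded in $S$. The boundary curves of the regular neighbourhoods of $I\cup E_1\cup\dots\cup E_i$, for $0\le i\le k$, form a multicurve. It is $r$-small, since the $i$-th layer has Euler characteristic $-\#E_i$ and no disc component. Let $w_\sigma$ be the sum of the terms with multicurve $\sigma$. This is a $\Mod_\sigma$-invariant chain supported on finitely many orbits, and $w=\sum_\sigma w_\sigma$. The map from $\Mod_\sigma$-chains to $\Mod$-chains is summation over $\Mod/\Mod_\sigma$, so it suffices to show that $w_\sigma$ is a cycle relative to $A^\sigma$.

A face disjoint from a peripheral curve lies in $A^\sigma$. At a hexagon, the $I$-corners span a triangle with cyclically directed sides, and the three graphs are obtained by adding two of these sides to a fixed graph. There are two kinds of terms.

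The terms in which both sides lie in the same $E_i$ come in triples, one for each pair of sides. The members of a triple have the same multicurve and the same $\Gamma_{i'}$ for $i'\ne i$. Their sum vanishes by the three-term relation for $w_i$.

The terms in which one side lies in $E_i$ and the other in $E_{i'}$, with $i<i'$, come in pairs: replace the later side by the third side of the triangle. This slides the later edge along the earlier one and reverses it. The multicurve is unchanged, and so are all the diagrams $\Gamma_1,\dots,\Gamma_k$, except that one edge of $\Gamma_{i'}$ is reversed. The two terms cancel.\qed\\

We next replace arcs by curves. Below, $H_*^{\Mod_\sigma}(\mathrm{pt},C^\sigma)$ is the equivariant homology of the cone on $C^\sigma$ relative to its base.

\begin{lemma}\label{lem:curves}
There are isomorphisms $H_*^{\Mod_\sigma}(A,A^\sigma)\cong H_*^{\Mod_\sigma}(\mathrm{pt},C^\sigma)$, compatible with the maps to the groups for $\sigma=\emptyset$.
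\end{lemma}
\noindent Proof. For a non-blocking multicurve $\tau$, let $A_\tau$ be the subcomplex of arcs disjoint from $\tau$. We show that it is contractible by Hatcher's surgery argument \cite{hatcher}. Fix an arc $b\in A_\tau$, starting at $p\in I$. Take a finite set $F$ of vertices of $A_\tau$, represented by hyperbolic geodesics. If some of them cross $b$, let $a\in F$ pass through the crossing nearest to $p$. Let $a'$ follow $b$ from $p$ to this crossing, and then follow $a$ to its end in $O$. The arc $a'$ is disjoint from $\tau$, from $a$, and from every member of $F$ disjoint from $a$. It also crosses $b$ fewer times than $a$. Replacing $a$ by $a'$ is thus a homotopy of the full subcomplex on $F$, and finitely many such steps move it into the star of $b$. This proves the claim. In particular, $A=A_\emptyset$ is contractible.

Consider the union of the cells $\alpha\times\tau\subset A^\sigma\times C^\sigma$ with $\alpha$ disjoint from $\tau$. Its fibre over the simplex $\tau$ is $A_\tau$. Its fibre over $\alpha$ is the complex of curves disjoint from $\alpha$ and $\sigma$. The latter is a cone, whose apex is any non-contractible boundary curve of a regular neighbourhood of $\alpha\cup\sigma$ in minimal position. Both projections are therefore homotopy equivalences. They are equivariant and compatible with the inclusions into the case $\sigma=\emptyset$.\qed

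\section{Moduli of Curves and Cusp Forms}\label{sec:moduli}

Put $\Mb=\Mb_{g,N}$ and $Y=\Mb\times\CC^N$. Since the coefficients are rational, we do not distinguish moduli stacks from their coarse spaces. A point $y\in Y$ determines a multicurve $\sigma(y)$ up to $\Mod$: it consists of the vanishing cycles of the nodes, together with the peripheral curves at the marked points whose coordinate in $\CC^N$ is zero.

Let $Z\subset Y$ be the closed subvariety where $\sigma(y)$ is blocking, and $U=Y\setminus Z$. With the inclusion $\iota\colon M_{g,N}\times(\CC^\times)^N\to U$ and the projection $\rho\colon U\to\Mb$, we define
\[
 \mathcal K=R\rho_!R\iota_*\QQ .
\]
Let $M_r\subset\Mb$ be the open subset of stable curves whose vanishing cycles do not form an $r$-small multicurve; thus $M_0=\Mb$. By Saito's theory \cite{saito}, the groups $H^i(M_r,\mathcal K)$ carry mixed Hodge structures, and the restriction maps preserve them.

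\begin{theorem}\label{thm:moduli}
We have $H^i(\Mb,\mathcal K)=0$ for $i\le\ell$, and $H^{\ell+1}(\Mb,\mathcal K)\cong\LL_g(m,n)$. The subspace $\LL_g^{\le r}(m,n)$ restricts to zero in $H^{\ell+1}(M_r,\mathcal K)$.
\end{theorem}
\noindent Proof. Let $\widehat{\mathcal T}$ be Harvey's bordification of Teichm\"uller space; see \cite{harvey} and Chapter XV of \cite{acg}. It is the manifold with corners obtained by allowing Fenchel--Nielsen lengths to vanish while retaining the twists. The group $\Mod$ acts properly on it, and the quotient maps properly onto $\Mb$. The strata of $\widehat{\mathcal T}\times([0,\infty)\times\mathbb R)^N$ are contractible and are indexed by our multicurves. Using polar coordinates on $\CC^N$, its quotient by $\Mod\times\mathbb Z^N$ maps properly onto $Y$.

Let $\widehat U$ be the union of the strata with non-blocking multicurve, and $U'=\widehat U/(\Mod\times\mathbb Z^N)$. This is an oriented orbifold with boundary, of dimension $6g-6+4N$, with interior $M_{g,N}\times(\CC^\times)^N$. The derived push-forward of $\QQ$ under the proper map $U'\to U$ is $R\iota_*\QQ$. Lefschetz duality gives
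\[
 H^i(\Mb,\mathcal K)=H_c^i(U')\cong H_{6g-6+4N-i}(U',\partial U').
\]
The space $\widehat U$ is contractible. Its boundary is covered by the closed faces of codimension one, whose non-empty intersections are contractible and are indexed by the simplices of $C^\emptyset$. Since $\mathbb Z^N$ acts trivially on $C^\emptyset$, we obtain
\begin{equation}\label{eq:kunneth}
 H_*(U',\partial U')\cong H_*^{\Mod}(\mathrm{pt},C^\emptyset)\otimes H_*((S^1)^N).
\end{equation}
By Proposition \ref{prop:top} and Lemma \ref{lem:curves}, this vanishes above degree $2\ell-1+N$ and equals $\LL_g(m,n)$ in that degree. As $6g-6+4N-(2\ell-1+N)=\ell+1$, the first assertion follows.

Let $\sigma$ be $r$-small, and let $\widehat U_{\sigma,\varepsilon}\subset\widehat U$ be the open subset where the non-peripheral curves of $\sigma$ are shorter than $\varepsilon$. For small $\varepsilon$, the collar lemma and Fenchel--Nielsen coordinates show that this set is contractible, and that its boundary strata are contractible and indexed by the simplices of $C^\sigma$. Thus \eqref{eq:kunneth} has a compatible analogue for $\widehat U_{\sigma,\varepsilon}$, $\Mod_\sigma$ and $C^\sigma$. Consequently, a class coming from $H^{\Mod_\sigma}_{2\ell-1}(A,A^\sigma)$ is dual to a class with compact support in the image of $\widehat U_{\sigma,\varepsilon}$, for every small $\varepsilon$. Any compact subset of $M_r$ misses the image of $\widehat U_{\sigma,\varepsilon}$ once $\varepsilon$ is small enough. The class therefore vanishes over every compact subset of $M_r$, and hence over $M_r$, since $\mathcal K$ is algebraically constructible. Proposition \ref{prop:support} completes the proof.\qed\\

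For a mixed Hodge structure $H$, write $H^{j,0}=\mathrm{gr}_F^j\mathrm{gr}^W_jH_\CC$. This is an exact functor of $H$. We compute it for the groups above by resolving $Z$.

\begin{definition}\
\begin{itemize}
\item A \textit{cut} is an isotopy class of subsurfaces $T\subset S$ containing $I$ and disjoint from $O$, such that every component of $T$ meets $I$ and every component of $S\setminus T$ meets $O$.
\item The boundary curves of a chain of cuts $\mathbf T=(T_0\subsetneq\dots\subsetneq T_k)$ form a multicurve. Let $\Mb_{\mathbf T}=(\prod_v\Mb_v)/\Aut(\mathbf T)$, where $v$ runs over the pieces cut out by the non-peripheral ones, $\Mb_v$ is the moduli space of stable curves of the type of $v$, and $\Aut(\mathbf T)$ is the group of automorphisms of the dual graph preserving the chain. Gluing gives a finite map $\Mb_{\mathbf T}\to\Mb$.
\item The chain is \textit{complete} if all peripheral curves occur in it. Equivalently, $T_0$ consists of small discs around $I$, and $S\setminus T_k$ of small discs around $O$.
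\item We put $F_j^k=\bigoplus_{\mathbf T}H^{j,0}(\Mb_{\mathbf T})$, the sum of the spaces of holomorphic $j$-forms over the $\Mod$-orbits of complete chains $T_0\subsetneq\dots\subsetneq T_k$. The differential is the alternating sum of the pull-backs along the maps forgetting one intermediate cut.
\end{itemize}
\end{definition}

The chains with $r$-small multicurve span a subcomplex of $F_j$. We denote the quotient by $F_{j,r}$, so that $F_{j,0}=F_j$.

\begin{proposition}\label{prop:forms}
$H^{i}(M_r,\mathcal K)^{j,0}\cong H^{i-j-1}(F_{j,r})$, compatibly with restriction.
\end{proposition}
\noindent Proof. For a variety $f\colon X\to\Mb$, the groups $H^*(M_r,Rf_!\QQ)$ are the cohomology of a pair of varieties, so their Hodge types $(p,q)$ satisfy $p,q\geq0$. Thus direct summands of $Rf_!\QQ(-a)$ with $a\geq1$ contribute nothing to type $(j,0)$. Since $\iota$ is the inclusion of the complement of a normal crossing divisor in a smooth stack, the cone of $\QQ_U\to R\iota_*\QQ$ is built from such twists, supported on the boundary strata. We may therefore replace $R\iota_*\QQ$ by $\QQ_U$. Likewise, $Y$ contributes nothing, because of its factor $\CC^N$. The exact sequence for $Y=U\sqcup Z$ then allows us to replace $\QQ_U$ by $\QQ_Z[-1]$.

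Let $\pi_k\colon Z_k\to Z$ be the finite map whose source parametrises a point $y$ together with a chain of $k+1$ cuts with boundaries in $\sigma(y)$. We claim that
\[
 0\to\QQ_Z\to\pi_{0*}\QQ\to\pi_{1*}\QQ\to\cdots
\]
is exact. Its stalk at $y$ is the $\Aut(y)$-invariant part of the augmented cochain complex of the poset of cuts with boundary in $\sigma(y)$. Let $P$ be the union of the closed pieces of $S\setminus\sigma(y)$ that meet $I$; it misses $O$ because $\sigma(y)$ is blocking. Adding to $P$ the components of $S\setminus P$ that miss $O$ gives the least element of the poset. This proves the claim.

The components of $Z_k$ are $\Mb_{\mathbf T}\times\CC^a$, where $a$ is the number of peripheral curves not occurring in $\mathbf T$. Only those with $a=0$, the complete chains, contribute to type $(j,0)$. The preimage of $M_r$ in $\Mb_{\mathbf T}$ is empty if the multicurve is $r$-small, and is a dense open subset otherwise. In the latter case, the Gysin sequence shows that the $(j,0)$-part of its cohomology is $H^{j,0}(\Mb_{\mathbf T})$, in degree $j$. The $(j,0)$-part of the spectral sequence of the resolution thus has a single row, which is $F_{j,r}$.\qed\\

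Holomorphic forms on $\Mb_{h,s}$ are not known in general, but we can split off the contribution of genus one. There are no such forms of positive degree in genus zero. Let $\Cusp_{j+1}$ be the space of cusp forms of weight $j+1$ for $\mathrm{SL}_2(\mathbb Z)$. Let $V_s$ be the standard $(s-1)$-dimensional representation of $\mathfrak S_s$, spanned by the differences $dz_a-dz_b$, where $z_1,\dots,z_s\in\CC/(\mathbb Z+\tau\mathbb Z)$ are the marked points. For $j\geq2$, there is an equivariant isomorphism
\begin{equation}\label{eq:cusp}
 \Cusp_{j+1}\otimes\wedge^{j-1}V_s\cong H^{j,0}(\Mb_{1,s}),\qquad f\otimes\zeta\mapsto f(\tau)\,d\tau\wedge\zeta .
\end{equation}
See Proposition 2.2 of \cite{clp} and its proof, and Section 3 of \cite{clpw}. The latter paper also computes pull-backs of the following kind; we include a direct proof of what we need.

\begin{lemma}\label{lem:pullback}
Let $h,j\geq2$, and let $\prod_v\Mb_v\to\Mb_{h,s'}$ be a gluing map with a factor $\Mb_{v_0}$ of genus one. The pull-back of any holomorphic $j$-form has zero K\"unneth component in $H^{j,0}(\Mb_{v_0})\otimes\bigotimes_{v\ne v_0}H^0(\Mb_v)$.
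\end{lemma}
\noindent Proof. This component is the restriction to $\Mb_{v_0}\times\{\mathrm{point}\}$. Choose the point so that all the other irreducible components are rational, and separate the $h-1$ nodes outside a spanning tree of the dual graph. We see that the map factors through a gluing map $\xi\colon\Mb_{1,s+2}\to\Mb_{2,s}$. It suffices to show that $\xi^*$ vanishes on holomorphic $j$-forms.

Let $a$ and $b$ be the glued points. A basis of $V_{s+2}$ is given by
\[
 e=dz_a-dz_b,\qquad e_i=dz_i-\tfrac12(dz_a+dz_b)\quad(1\le i\le s).
\]
Let $\zeta\in\wedge^{j-1}V_{s+2}$ be a coefficient of a pulled-back form with respect to a basis of cusp forms. It is invariant under exchanging $a$ and $b$, so it does not involve $e$. Write $\zeta=e_i\wedge\zeta'+\zeta''$, where $\zeta'$ and $\zeta''$ do not involve $e_i$. Letting the point $i$ collide with $a$, or with $b$, gives two maps $\Mb_{1,s+1}\to\Mb_{1,s+2}$. Their composites with $\xi$ agree: both join $a$ to $b$ by a rational bridge carrying $i$. They pull $e_i$ back to $e/2$ and $-e/2$ respectively, so $e\wedge\zeta'=0$, and $\zeta'=0$. This holds for every $i$. Since $j-1\geq1$, we conclude that $\zeta=0$.\qed\\

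For $j\geq2$, let $D_j\subset F_j$ consist of the K\"unneth components in which one piece of genus one carries the whole degree $j$. It is a subcomplex, since a piece of genus one can only split into pieces of genus zero and at most one of genus one. By Lemma \ref{lem:pullback}, the remaining K\"unneth components also form a subcomplex. Hence $D_j$ is a direct summand.

\begin{corollary}\label{cor:bound}
For any finite set $J$ of integers greater than $r\geq1$,
\[
 \dim\LL_g(m,n)/\LL_g^{\le r}(m,n)\ \geq\ \sum_{j\in J}\dim H^{\ell-j}(D_j)\ \geq\ \sum_{j\in J}(-1)^{\ell-j}\chi(D_j).
\]
\end{corollary}
\noindent Proof. By \eqref{eq:cusp}, the distinguished piece has at least $j$ marked points, so its Euler characteristic is at most $-j$. For $j>r$, the complex $D_j$ therefore maps isomorphically onto a direct summand of $F_{j,r}$. By Proposition \ref{prop:forms}, the restriction $H^{\ell+1}(\Mb,\mathcal K)\to H^{\ell+1}(M_r,\mathcal K)$ has rank at least $\dim H^{\ell-j}(D_j)$ on the $(j,0)$-part. Theorem \ref{thm:moduli} gives the first inequality.

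The vanishing in Theorem \ref{thm:moduli} shows that $H^k(D_j)=0$ for $k<\ell-j$. On the other hand, the $k$ layers $T_i\setminus T_{i-1}$ of a complete chain have negative Euler characteristics with sum $-\ell$. Hence $D_j^k=0$ for $k>\ell-j+1$. Thus $(-1)^{\ell-j}\chi(D_j)=\dim H^{\ell-j}(D_j)-\dim H^{\ell-j+1}(D_j)$.\qed

\begin{remark}
For $j=0$, the same argument shows that $F_0$ has cohomology only in its top degree. This complex is the levelled cobar complex for the Frobenius properad, so the vanishing agrees with the Koszulness theorem of Campos, Merkulov and Willwacher \cite{cmw}. We do not use their theorem.
\end{remark}

\section{Counting Loop Operations}\label{sec:euler}

It remains to compute $\chi(D_j)$. Call a two-dimensional oriented cobordism $R$, with numbered boundary circles, \textit{admissible} if each component has an incoming and an outgoing circle. A \textit{factorisation of length $k$} expresses $R$ as a composite of $k$ admissible cobordisms of negative Euler characteristic, up to homeomorphism. Its \textit{pieces} are the components of these $k$ cobordisms. We define
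\[
 \chi_0(R)=\sum(-1)^k,\qquad
 \chi_j(R)=\sum(-1)^k\dim\Big(\bigoplus_{v}\wedge^{j-1}V_{s(v)}\Big)^{\Aut}\quad(j\textrm{ odd}).
\]
Both sums are over the factorisations of $R$. Here $v$ runs over the pieces of genus one, $s(v)$ is the number of boundary circles of $v$, and $\Aut$ is the group of permutations of the intermediate circles preserving the factorisation.

Let $R_g$ be $S$ with discs around $I\cup O$ removed. Its factorisations are the orbits of complete chains of cuts, so
\begin{equation}\label{eq:chiD}
 \chi(D_j)=\dim\Cusp_{j+1}\cdot\,\chi_j(R_g).
\end{equation}
For $R$ with $N$ boundary circles, put $G(R)=(N-\chi(R))/2$. This is additive under disjoint union, and $G(R_g)=g+N-1$.\\

We use symmetric functions as in \cite{gk}. Let $p_d$ and $h_d$ be the power sums and the complete symmetric functions, $\Exp=\sum_{d\geq0}h_d$ the plethystic exponential, and $z_\lambda=\langle p_\lambda,p_\lambda\rangle$ the order of the centraliser of a permutation of type $\lambda$. The series $L=\sum_{d\geq1}\frac{\mu(d)}d\log(1+p_d)$ satisfies $\Exp(L)=1+p_1$. Define $c^n_\lambda$, $\theta_\lambda$ and $\psi_\lambda$ by
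\begin{gather*}
 L^n=\sum_\lambda c^n_\lambda\,p_\lambda,\qquad \theta_\lambda=\prod_i\hbar^{\lambda_i}(1-\hbar^{\lambda_i}),\\
 \Psi=\Exp((1-t)L)=(1+p_1)^{1-t}\prod_{d\geq2}(1+p_d)^{-\nu_d(t)}=\sum_\lambda\psi_\lambda(t)\,p_\lambda,
\end{gather*}
where $\nu_d(t)=\frac1d\sum_{e|d}\mu(d/e)t^e$. Finally, put
\begin{align*}
 \Xi_0&=[\hbar^G]\sum_\lambda z_\lambda\theta_\lambda\,c^n_\lambda c^m_\lambda,\\
 \Xi(t)&=[\hbar^G]\sum_{\alpha,\beta\neq\emptyset}\ \sum_\gamma\psi_\alpha(t)\psi_\beta(t)\,\frac{z_{\alpha\cup\gamma}\,z_{\beta\cup\gamma}}{z_\gamma}\,\theta_{\alpha\cup\beta\cup\gamma}\,c^n_{\alpha\cup\gamma}\,c^m_{\beta\cup\gamma},
\end{align*}
where all the indices are partitions.

\begin{proposition}\label{prop:formula}
Summing over the admissible $R$ with $n$ incoming circles, $m$ outgoing circles and $G(R)=G$, we have
\[
 \sum_R\chi_0(R)=\Xi_0,\qquad \sum_R\chi_j(R)=-[t^{j-1}]\frac{\Xi(t)}{1-t}\quad(j\textrm{ odd}).
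\]
\end{proposition}
\noindent Proof. Admissible cobordisms span a bimodule over the symmetric groups. Use the alphabets $x$ and $y$ for incoming and outgoing circles, and weight $R$ by $q^{-\chi(R)}$. Put $\hbar=q^2$, $u=\Exp(qx)-1$ and $v=\Exp(qy)-1$. The Frobenius characteristic of the bimodule is
\[
 \mathsf F=\Exp\Big(\sum_{a,b\geq1,\ i\geq0}q^{a+b+2i-2}h_a(x)h_b(y)\Big)=\Exp\Big(\frac{uv}{\hbar(1-\hbar)}\Big)=\sum_\gamma\frac{p_\gamma(u)\,p_\gamma(v)}{z_\gamma\theta_\gamma}.
\]
Since $\sum_i(-t)^i\wedge^iV_s=(1-t)^{-1}\sum_i(-t)^i\wedge^i\QQ^s$ and $j$ is odd, the cobordisms with one distinguished component of genus one, decorated by $\wedge^{j-1}V_s$, have characteristic
\[
 \mathsf E=\mathsf F\cdot[t^{j-1}]\frac{(\Psi(u)-1)(\Psi(v)-1)}{1-t}.
\]
The tensor product of bimodules corresponds to the Hall pairing in the middle alphabet, which we denote by $*$. Its unit $\mathbf 1$ is the constant term of $\mathsf F$ in $q$. The generating series of $\chi_0$ is $\sum_k(-1)^k(\mathsf F-\mathbf 1)^{*k}=\mathsf F^{-1}$, and that of $\chi_j$ is $-\mathsf F^{-1}*\mathsf E*\mathsf F^{-1}$. To obtain dimensions, we pair these series with $p_1(x)^np_1(y)^m$.

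Let $\varphi_m$ be the functional $f(y)\mapsto\langle f*\mathsf F^{-1},p_1^m\rangle$. Applied to the second alphabet of $\mathsf F$, it gives $p_1(x)^m=q^{-m}L(u)^m$. Comparing the coefficients of $p_\lambda(u)$, we find
\[
 \varphi_m(p_\lambda(v))=q^{-m}z_\lambda\theta_\lambda c^m_\lambda.
\]
The analogous functional $\varphi_n$ on the first alphabet has the same formula with $u$ and $n$. The two pairings are $\varphi_m(q^{-n}L(v)^n)$ and $-(\varphi_n\otimes\varphi_m)(\mathsf E)$. Expanding them and taking the coefficient of $q^{2G-N}$ gives the result.\qed\\

Put $\eta_n(k)=k\,[t^k](-\log(1-t))^n$ and $W(k)=(k-2)!\,\eta_n(k)\eta_m(k)$. Then $\eta_1=1$ and $\eta_n(k)=n\sum_{1\le i<k}\eta_{n-1}(i)/i$. Hence $\eta_n$ is non-decreasing, $\eta_n(k)\sim n(\log k)^{n-1}$, and
\begin{equation}\label{eq:W}
 W(G)\sim mn\,(G-2)!\,(\log G)^{N-2}.
\end{equation}

\begin{lemma}\label{lem:asym}
As $G\to\infty$, the following hold.
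\begin{enumerate}
\item[(1)] $\sum_{|\lambda|=G}z_\lambda|c^n_\lambda c^m_\lambda|\sim W(G)$, and $\Xi_0=O(W(G))$.
\item[(2)] There are numbers $e_G\to1/e$ such that $(-1)^N\Xi(t)=\big(e_G+O(G^{-1/4})\big)W(G)$, uniformly on $|t|=1/2$.
\end{enumerate}
\end{lemma}
\noindent The proof is given in Appendix \ref{sec:est}.

\begin{theorem}\label{thm:main}
Fix $m,n,r\ge1$. There is $c>0$ such that, for all sufficiently large $g$,
\[
 \dim \LL_g(m,n)/\LL_g^{\le r}(m,n)\geq c\,(g+N-3)!\,(\log g)^{N}.
\]
Moreover, $\dim\LL_g^{\le1}(m,n)\le(mn+o(1))\,(g+N-3)!\,(\log g)^{N-2}$. In particular,
\[
 \frac{\dim\LL_g^{\le1}(m,n)}{\dim\LL_g(m,n)}=O\big((\log g)^{-2}\big),
\]
and the prop of loop operations is not finitely generated.
\end{theorem}
\noindent Proof. Put $G=g+N-1$. Proposition \ref{prop:formula}, Lemma \ref{lem:asym} and Cauchy's estimate on $|t|=1/2$ give
\begin{equation}\label{eq:total}
 \sum_R\chi_j(R)=-(-1)^N\big(e_G+O(2^jG^{-1/4})\big)W(G),
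\end{equation}
uniformly in odd $j$. The only connected $R$ in the sum is $R_g$, and we show that the others are negligible.

A factorisation of $R'\sqcup R''$ consists of factorisations of $R'$ and $R''$, of lengths $k'$ and $k''$, together with an interleaving of their layers in which two layers may be simultaneous. The signed count of the interleavings is the coefficient of $a^{k'}b^{k''}$ in $(1+a+b+ab)^{-1}$, namely $(-1)^{k'+k''}$. Therefore
\[
 \chi_0(R'\sqcup R'')=\chi_0(R')\chi_0(R''),\qquad \chi_j(R'\sqcup R'')=\chi_j(R')\chi_0(R'')+\chi_0(R')\chi_j(R'').
\]
With the convention $(-1)!=1$, we have $\sum_{0<i<G}(i-2)!\,(G-i-2)!=O((G-3)!)$. Using \eqref{eq:total} and the bound on $\Xi_0$, induction on $N$ now shows, for $j$ zero or odd, that the connected term is $O(2^j(G-2)!(\log G)^{2N})$ and that the disconnected terms sum to $O(2^j(G-3)!(\log G)^{2N})$. Hence \eqref{eq:total} holds for $\chi_j(R_g)$ alone.

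Let $J$ be the set of odd $j$ with $r<j\le\frac15\log_2G$. Since $\ell\equiv N\bmod2$ and $1/e>1/3$, for large $g$ we have
\[
 (-1)^{\ell-j}\chi_j(R_g)\geq\tfrac13W(G)\qquad\textrm{for all }j\in J.
\]
Also, $\dim\Cusp_{j+1}=j/12+O(1)$ for odd $j$, so $\sum_{j\in J}\dim\Cusp_{j+1}$ is at least a positive constant times $(\log G)^2$. The lower bound follows from Corollary \ref{cor:bound}, \eqref{eq:chiD} and \eqref{eq:W}.

For the upper bound, the compatibility axiom of a Lie bialgebra rewrites every composite of $\ell$ brackets and cobrackets as a combination of those in which all cobrackets come first. Such a composite passes through $\mathfrak g(\Sigma)^{\otimes G}$, since $\ell=(G-n)+(G-m)$. The span of these composites is a quotient of $\mathrm{Lie}^{\otimes m}(G)\otimes_{\mathfrak S_G}\mathrm{Lie}^{\otimes n}(G)$, where $\mathrm{Lie}^{\otimes n}(G)$ is the multilinear part of the $n$-th tensor power of the free Lie algebra on $G$ letters. The characteristic of the Lie operad is $-\sum_d\frac{\mu(d)}d\log(1-p_d)$, so this space has dimension at most $\sum_{|\lambda|=G}z_\lambda|c^n_\lambda c^m_\lambda|$. Lemma \ref{lem:asym}(1) gives the upper bound.

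Finally, any finite family of loop operations is supported on graphs with at most $r$ edges for some $r$. By the lower bound, it does not generate $\LL_g(m,n)$ for large $g$.\qed\\

For a given $g$, Theorem \ref{thm:threeterm} reduces the search for new operations to finite linear algebra, but our estimates do not say where the first one appears. We therefore ask the following.

\begin{question}
What is the least number of intersections resolved by a loop operation that is not generated by the bracket and the cobracket? Can such an operation be written explicitly in terms of the periods of a cusp form?
\end{question}

\appendix
\section{The Asymptotic Estimates}\label{sec:est}

\noindent\textbf{Proof of Lemma \ref{lem:asym}.} We begin with four elementary bounds. First, for $|\lambda|=k$ we have $|[\hbar^G]\theta_\lambda|\le\binom k{G-k}$, and $[\hbar^G]\theta_{1^k}=(-1)^{G-k}\binom k{G-k}$. In particular, only $G/2\le k\le G$ matters. For large $G$, the ratio $\binom{G-i}iW(G-i)/W(G)$ is at most $2/i!$, and it tends to $1/i!$ for fixed $i$. By dominated convergence,
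\begin{equation}\label{eq:A1}
 \sum_k\binom k{G-k}W(k)=O(W(G)),\qquad e_G:=\sum_k(-1)^{G-k}\binom k{G-k}\frac{W(k)}{W(G)}\longrightarrow\frac1e.
\end{equation}

Second, let $l(\lambda)$ be the number of parts of $\lambda$ greater than one, and $s$ their sum. Then $l(\lambda)\le s/2$ and $z_\lambda\le(k-s)!\,s^{s/2}$. There are at most $2^s$ partitions of $s$, and $(k-s)!\,(s-2)!\le(k-2)!$. Thus
\begin{equation}\label{eq:A2}
 \sum_{|\lambda|=k,\ \lambda\ne1^k}3^{l(\lambda)}z_\lambda\le(k-2)!\sum_{s\geq2}\frac{(12s)^{s/2}}{(s-2)!}=O((k-2)!).
\end{equation}

Third, the coefficient of $p_d^i$ in $L$ has absolute value at most $1/(di)$. The absolute values of its coefficients in degrees at most $k$ therefore sum to at most $(1+\log k)^2$. In a product of $n$ monomials of total degree $|\lambda|$, one has degree at least $|\lambda|/n$. Hence
\begin{equation}\label{eq:A3}
 |c^n_\lambda|=O\big((1+\log|\lambda|)^{2n}/|\lambda|\big),\qquad\textrm{while}\quad c^n_{1^k}=(-1)^{k-n}\eta_n(k)/k.
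\end{equation}

Fourth, let $|t|=1/2$. Then $|\nu_d(t)|\le1$, so the coefficients of $(1+p_d)^{-\nu_d(t)}$ have absolute value at most one. Also, $|\binom{1-t}a|=\prod_{i=1}^a|1-\frac{2-t}i|$, and the factors with $i\geq2$ are at most $1-\frac3{2i}$. If $\alpha$ has $a$ parts equal to one, we obtain
\begin{equation}\label{eq:A4}
 |\psi_\alpha(t)|\le\Big|\binom{1-t}a\Big|=O\big((1+a)^{-3/2}\big).
\end{equation}

In $\sum_{|\lambda|=k}z_\lambda|c^n_\lambda c^m_\lambda|$, the term $\lambda=1^k$ is $(1-1/k)W(k)$, and the others sum to $o(W(k))$ by \eqref{eq:A2} and \eqref{eq:A3}. Together with \eqref{eq:A1}, this proves (1).\\

For (2), put $\lambda=\alpha\cup\beta\cup\gamma$ and $k=|\lambda|$, and consider first the terms of $\Xi(t)$ with $\lambda\ne1^k$. The inequality $(a+c)!\,(b+c)!\le(a+b+c)!\,c!$ gives $z_{\alpha\cup\gamma}z_{\beta\cup\gamma}/z_\gamma\le z_\lambda$. Since $|\alpha\cup\gamma|\cdot|\beta\cup\gamma|\geq k/2$, the product of the two coefficients $c$ is $O((\log G)^{2N}/k)$. There are at most $3^{l(\lambda)}$ ways to distribute the parts greater than one among $\alpha$, $\beta$ and $\gamma$. By \eqref{eq:A4}, the sum of $|\psi_\alpha\psi_\beta|$ over the distributions of the parts equal to one is bounded. By \eqref{eq:A2} and \eqref{eq:A1}, these terms contribute
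\[
 O\Big(\frac{(\log G)^{2N}}G\sum_k\binom k{G-k}(k-2)!\Big)=O\big(G^{-1/4}W(G)\big).
\]

The terms with $\alpha=1^a$, $\beta=1^b$ and $\gamma=1^{k-a-b}$ sum to
\begin{equation}\label{eq:A5}
 (-1)^N\sum_k(-1)^{G-k}\binom k{G-k}W(k)\sum_{a,b\geq1}(-1)^{a+b}\binom{1-t}a\binom{1-t}b\,\kappa_k(a,b),
\end{equation}
where $\kappa_k(a,b)=0$ for $a+b>k$, and otherwise
\[
 \kappa_k(a,b)=\frac{(k-a-1)!\,(k-b-1)!}{(k-a-b)!\,(k-2)!}\cdot\frac{\eta_n(k-b)}{\eta_n(k)}\cdot\frac{\eta_m(k-a)}{\eta_m(k)}.
\]
The first factor is the probability that random subsets of sizes $a-1$ and $b-1$ of a set of size $k-2$ are disjoint. It thus lies between $1-(a-1)(b-1)/(k-2)$ and $1$. The other two factors lie in $[0,1]$, and the recursion for $\eta_n$ shows that they are $1-O(b/k)$ and $1-O(a/k)$. Consequently,
\[
 0\le1-\kappa_k(a,b)=O\big(\min(1,ab/k)\big)=O\big((ab/k)^{1/4}\big).
\]
Since $\sum_aa^{-5/4}$ converges, \eqref{eq:A4} shows that replacing $\kappa_k$ by $1$ changes the inner sum of \eqref{eq:A5} by $O(k^{-1/4})$. Finally, $\sum_{a\geq1}(-1)^a\binom{1-t}a=-1$, because $\mathrm{Re}(1-t)>0$. The inner sum is therefore $1+O(k^{-1/4})$, and \eqref{eq:A1} completes the proof.\qed

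\end{document}
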